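\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\DHR}{\mathrm{DHR}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
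\DeclareMathOperator{\Mat}{Mat}
\newcommand{\ip}[2]{\langle #1 \,|\, #2\rangle}

\title{Rational abstract spin chains and Drinfeld centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An abstract spin chain is rational if the two half-line algebras at one cut generate a subalgebra of finite index.
Under the usual regularity conditions, we prove that the DHR category of a rational chain is the Drinfeld center of its half-line fusion category.
This removes three hypotheses from a theorem of Hataishi, Jaklitsch, Jones, and Yamashita: charge-transporter generation, local alignment, and strict Haag duality.
We also recover the chain itself from a C$^*$-2-category.
Rationality cannot be removed: we construct a translation invariant, Haag dual chain whose DHR category is the chiral modular category $\mathrm{SU}(3)_1$.
\end{abstract}
\maketitle
\tableofcontents

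\section{Introduction}

A net $A_\bullet$ of finite-dimensional C$^*$-algebras on the intervals of $\bZ$ is called an abstract spin chain.
Examples come from the symmetric operators of a quantum spin chain, and from the boundary operators of a topologically ordered model in the plane.
Jones~\cite{Jon} attached to such a net a braided category $\DHR(A_\bullet)$ of bimodules, which for a boundary algebra should be the anyon theory of the bulk.
He showed that the chains built from a unitary fusion category give its Drinfeld center.

The model for a general structure theory is the theorem of Kawahigashi, Longo, and M\"uger~\cite{KLM}.
For a split and strongly additive conformal net, the finiteness of a single Jones index makes the category of sectors modular, and this index is its global dimension.
Hataishi, Jaklitsch, Jones, and Yamashita~\cite{HJJY} took up the corresponding problem on the lattice.
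They work with chains satisfying weak algebraic Haag duality and a covering property, whose half-line algebras have trivial centers.
We call these chains \emph{regular}.
A chain is \emph{rational} if the subalgebra $B_0=A_-\otimes A_+$ generated by two complementary half-lines has finite index in the quasi-local algebra $A$.
For a rational regular chain, \cite[Theorem 1.1]{HJJY} says the following.
\begin{enumerate}
\item If the charge transporters generate $A$ over $B_0$, then $\DHR(A_\bullet)$ is a fusion category.
\item If moreover the chain is locally aligned, meaning that the basic construction for $B_0\subset A$ is a DHR bimodule, then $\DHR(A_\bullet)$ is modular.
\item If moreover algebraic Haag duality holds in its strict form, then $\DHR(A_\bullet)$ is the Drinfeld center of a category $\cC_-$ of $A_-$-bimodules.
\end{enumerate}
The first two hypotheses ask in advance for a large supply of DHR bimodules.
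To our knowledge this is still the most general result of its kind; see the account in~\cite[Section 2.3]{JY}.
Multifusion chains are treated in~\cite{JNP}, and Witt triviality for translation invariant Pauli stabilizer models was proved by algebraic methods in~\cite{RY}.

We show that none of the three additional hypotheses is needed.

\begin{theorem}\label{thm:main}
Let $A_\bullet$ be a rational regular abstract spin chain, with finite index expectation $E\colon A\to B_0$.
\begin{enumerate}
\item The half-line category $\cC_-$ is a unitary fusion category, and the canonical functor $\DHR(A_\bullet)\to\cZ(\cC_-)$ is a unitary braided equivalence.
\item Every correspondence over $A$ with a finite basis localized in one finite interval is a DHR bimodule. In particular, $A_\bullet$ is locally aligned.
\item After coarse graining, there are composable $1$-cells $(X_n)_{n\in\bZ}$ in a rigid C$^*$-$2$-category whose endomorphism categories are fusion, such that
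\[
A_{[a,b]}\subset\End(X_a\otimes\cdots\otimes X_b)\subset A_{[a-1,b+1]}
\]
compatibly with the inclusions of intervals. For $b-a$ above a fixed bound, $X_a\otimes\dots\otimes X_b$ contains every simple $1$-cell with its source and target. The algebra $A$ is simple.
\item If algebraic Haag duality holds, then the first inclusion in (3) is an equality, the charge transporters generate $A$, and $\dim\DHR(A_\bullet)=(\Ind E)^2$.
\end{enumerate}
\end{theorem}

The index is assumed finite at one cut only, and we use neither translation invariance nor a trace.
Part (3) is a converse to the construction of chains from $2$-categories in~\cite[Section 6]{HJJY}.

The proof builds the fusion category before it builds any DHR bimodule.
The left half-line algebras at successive cuts form a tower of finite index inclusions, and the local algebras are essentially its relative commutants, as for the standard invariant of a subfactor~\cite{Pop}.
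Haag duality and the covering property show that the bimodules of this tower are generated by any single step.
For this we adapt Bisch's description of intermediate subfactors~\cite{Bis}.
A dimension count then shows that every simple bimodule appears after a bounded number of steps.
This bound is what makes localized bimodules transportable.
The functor to the center is the one from~\cite{HJJY}, and we invert it by the induction procedure of Longo and Rehren~\cite{LRe}.

One would like to drop the index hypothesis as well, and say that a modular DHR category of a regular chain is always Witt trivial.
This is false.

\begin{theorem}\label{thm:chiral}
There is a translation invariant regular abstract spin chain with algebraic Haag duality whose DHR category is the pointed modular category on $\bZ/3$ with quadratic form $a\mapsto e^{2\pi i a^2/3}$, known as $\mathrm{SU}(3)_1$.
This category is not the Drinfeld center of a fusion category.
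\end{theorem}

The example is built from a central extension of a simple lattice in a product of trees~\cite{BM,Rat}.
Its quasi-local algebra has trivial center but is not simple, and we do not know whether a simple example exists.

Section~\ref{sec:prelim} fixes the conventions.
Section~\ref{sec:towers} constructs the tower on one side of the cut.
Section~\ref{sec:half} studies its bimodules and extends it to the whole line.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:center}, and Theorem~\ref{thm:chiral} in Section~\ref{sec:beyond}.

\section{Abstract spin chains}\label{sec:prelim}

An abstract spin chain consists of finite-dimensional C$^*$-algebras $A_I$ for the finite intervals $I\subset\bZ$, unitally included in one another as the intervals grow, and commuting for disjoint intervals.
Their inductive limit is $A$.
An element of some $A_I$ is called \emph{local}.
For $F\subset\bZ$, the algebras $A_I$ with $I\subset F$ generate $A_F$.

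We let the integer $x$ label the cut between the sites $x-1$ and $x$.
For $x\le y$ put
\[
A_{x,y}=A_{[x,y-1]},\qquad N_x=A_{(-\infty,x-1]},\qquad P_x=A_{[x,\infty)},\qquad D_{x,y}=(N_x\cup P_y)'\cap A,
\]
with $A_{x,x}=\bC$.
Thus $A_-=N_0$ and $A_+=P_0$.
The following conditions are taken from~\cite{HJJY}.

\begin{condition}[Weak algebraic Haag duality]\label{cond:Haag}
For some $K,R\ge0$ we have $D_{x,y}\subset A_{x-R,y+R}$ whenever $y-x\ge K$.
The case $R=0$ is called \emph{algebraic Haag duality}.
\end{condition}

\begin{condition}[Covering property]\label{cond:cover}
For some $L>0$ we have $A_{I\cup J}=A_I\vee A_J$ whenever the intervals $I$ and $J$ share at least $L$ sites.
\end{condition}

\begin{condition}[Trivial centers]\label{cond:centers}
All the algebras $N_x$ and $P_x$ have center $\bC$.
\end{condition}

A chain is \emph{regular} if it satisfies these three conditions.

\begin{condition}[Rationality]\label{cond:rational}
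There is a conditional expectation $E\colon A\to B_0=N_0\otimes P_0$ of finite index in the sense of Watatani.
\end{condition}

As in~\cite{HJJY}, this includes the identification of $N_0\vee P_0$ with $N_0\otimes P_0$, which is automatic if $N_0$ is simple.

\emph{Coarse graining} replaces $A_{x,y}$ by $A_{\ell x,\ell y}$ for some $\ell\ge 1$.
It preserves the conditions above and does not change $A$, $N_0$, $P_0$, or the DHR category.
Taking $\ell$ large, we assume until the end of Section~\ref{sec:center} that the chain is regular with
\begin{align}
D_{x,y}&\subset A_{x-1,y+1} &&(x\le y),\label{eq:Haag}\\
A_{a,d}&=A_{a,b+1}\vee A_{b,d} &&(a\le b<d).\label{eq:cover}
\end{align}
In particular $N_d=N_{b+1}\vee A_{b,d}$.
Under algebraic Haag duality we may also assume $D_{x,y}=A_{x,y}$ for $x<y$.
The \emph{mirror chain} has local algebras $A_{-y,-x}$ in place of $A_{x,y}$, and satisfies the same hypotheses.

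\subsection{Correspondences and finite index}

All algebras and inclusions are unital.
By a $C$-$D$-correspondence we mean a right Hilbert $D$-module with a left $*$-action of $C$ and a finite \emph{basis} $(\xi_i)$, that is, $\xi=\sum_i\xi_i\ip{\xi_i}{\xi}$ for all $\xi$.
Module maps between correspondences are then adjointable, and relative tensor products need no completion.
We write $K\preceq K'$ if $K$ is isomorphic to a summand of a finite multiple of $K'$.
For $C\subset D$, a vector $\xi$ is \emph{$C$-central} if $c\xi=\xi c$ for all $c\in C$.
A $C$-$D$-correspondence $K$ has a basis of such vectors exactly when $K\preceq{}_CD_D$.

\begin{lemma}\label{lem:basis}
Let $C\subset D$, and let $C$ act on the left of a Hilbert $D$-module $K$.
If finitely many $C$-central vectors generate $K$ algebraically as a right module, then $K$ has a basis of $C$-central vectors.
\end{lemma}

\begin{proof}
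The generators $\eta_1,\dots,\eta_k$ define an adjointable surjection $G\colon D^k\to K$ that intertwines the actions of $C$.
So $GG^*$ is invertible and commutes with $C$, and the vectors $(GG^*)^{-1/2}\eta_i$ form a basis.
\end{proof}

Vectors sufficiently close to a basis are generators, since $GG^*$ is then close to $1$.

An inclusion $C\subset D$ has \emph{finite index} if there is a conditional expectation $\phi\colon D\to C$ with a \emph{quasi-basis}, that is, a finite family with $d=\sum_iu_i\phi(u_i^*d)$ for all $d\in D$.
We use the following facts from~\cite{Wat,KPW}.
The element $\Ind\phi=\sum_iu_iu_i^*$ is central and invertible, and $\|\Ind\phi\|\phi-\id$ is completely positive.
The correspondence ${}_CD_D$ is dualizable, and its dual is ${}_DD_C$ with inner product $\phi(a^*b)$.
The map $a\otimes b\mapsto aeb$, where $e$ is $\phi$ viewed as an operator, identifies $D\otimes_CD$ with the algebra $\End(D_C)$.
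The vector $\sum_iu_i\otimes u_i^*$ corresponds to $1$ and is $D$-central.

Dualizable correspondences between algebras with trivial centers form a rigid C$^*$-$2$-category with simple units.
It is therefore semisimple, satisfies Frobenius reciprocity, and has an additive and multiplicative dimension $d$ with $d(\bar K)=d(K)\ge1$ for $K\neq0$~\cite{LRo}.

\begin{lemma}\label{lem:index}
\begin{enumerate}
\item Let $\phi\colon D\to C$ be a conditional expectation with $\phi-\lambda\,\id$ positive for some $\lambda>0$. If $D$ is a finitely generated right $C$-module, then $\phi$ has a quasi-basis.
\item Let $C\subset D\subset \tilde D$, where $C$ has finite index in both $D$ and $\tilde D$, and $D$ has trivial center. Then $D\subset\tilde D$ has finite index.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the inequality makes $D$ complete for the inner product $\phi(a^*b)$, so Lemma~\ref{lem:basis} applies.

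For (2), take finite index expectations $\phi\colon\tilde D\to C$ and $\psi\colon D\to C$, and a quasi-basis $(v_j)$ for $\psi$.
The map $\Theta(m)=\sum_{j,k}v_j\phi(v_j^*mv_k)v_k^*$ from $\tilde D$ to $D$ is completely positive.
It is $D$-bimodular because $\sum_jv_j\otimes v_j^*$ is $D$-central, so $\Theta(1)$ is a scalar.
For $m\ge0$ we have $\Theta(m)\ge\|\Ind\phi\|^{-1}(\Ind\psi)^2m$.
Now apply (1) to $\Theta(1)^{-1}\Theta$.
\end{proof}

\subsection{DHR bimodules}

A vector in a correspondence over $A$ is \emph{localized in} $[x,y)$ if it commutes with $N_x$ and $P_y$.
If $\xi$, $\eta$, and $a$ commute with a $*$-subalgebra of $A$, then so does $\ip{\xi}{a\eta}$.
In particular, inner products of vectors localized in $[x,y)$ lie in $D_{x,y}$.

Let $\Loc(A_\bullet)$ be the C$^*$-tensor category of correspondences over $A$ having a basis localized in some finite interval.
A \emph{DHR bimodule} is a dualizable correspondence which has a basis localized in every sufficiently long interval.
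The braiding of $\DHR(A_\bullet)$ is determined by $\xi\otimes\eta\mapsto\eta\otimes\xi$, where $\xi$ is localized far to the left of $\eta$~\cite[Theorem 3.13]{Jon}.

For a DHR bimodule $H$, let $H_-$ be the right $N_0$-module spanned by a basis localized far to the left of $0$, and define $H_+$ symmetrically.
The summands of the $N_0$-correspondences $H_-$ form the category $\cC_-$ of~\cite{HJJY}.
\emph{Charge-transporter generation} means that $B_0$ and the inner products $\ip{H_-}{H_+}$ generate $A$.
\emph{Local alignment} means that $B_1=A\otimes_{B_0}A$ is a DHR bimodule.

\section{Towers of half-line algebras}\label{sec:towers}

\begin{definition}
Let $T$ be $\bZ$ or $\bZ_{\ge0}$.
A \emph{tower} over $T$ is a family $(M_x)_{x\in T}$ of C$^*$-subalgebras of $A$ with the following properties.
\begin{enumerate}
\item[(T1)] We have $N_x\subset M_x\subset N_{x+1}\cap P_x'$, the local elements of $M_x$ are dense in it, and $M_x$ has trivial center.
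\item[(T2)] Each inclusion $M_x\subset M_{x+1}$ has finite index.
\item[(T3)] For some $a<b$ in $T$, the right $M_b$-module $M_{b+1}$ is generated by finitely many elements commuting with $M_a$.
\end{enumerate}
\end{definition}

For $T=\bZ$, property (T3) follows from the other two by approximating a quasi-basis with local elements.

\begin{proposition}\label{prop:half-tower}
Suppose that $A_\bullet$ is rational.
After coarse graining, $(N_x)_{x\ge0}$ is a tower, and the same holds for the mirror chain.
\end{proposition}

\begin{proof}
Local elements close to a quasi-basis of $E$ generate $A$ as a right $B_0$-module, and they commute with $N_{-n}\vee P_n$ for some $n$.
By Lemma~\ref{lem:basis} and coarse graining, $E$ has a quasi-basis $(u_i)$ in $D_{-1,1}\subset N_2$.
Write $\theta$ for the $*$-homomorphism $a\mapsto[E(u_i^*au_j)]_{i,j}$ from $A$ to matrices over $B_0$.

For $y\ge1$, the algebra $F_y=P_y'\cap P_0$ lies in $D_{0,y}$.
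It is therefore finite-dimensional and contained in $N_{y+1}$.
Slicing gives $P_y'\cap B_0=N_0\otimes F_y$, so the bimodule property of $E$ yields
\begin{equation}\label{eq:E-local}
E(P_y'\cap A)=N_0\otimes F_y.
\end{equation}

Fix $y\ge3$ and let $G_y=F_{y-1}\vee A_{y-2,y}$, a finite-dimensional subalgebra of $P_0\cap N_y$.
We claim that $\theta(a)$ has entries in $N_0\otimes G_y$ for all $a\in N_y$.
By~\eqref{eq:cover} it suffices to take $a\in N_{y-1}$ or $a\in A_{y-2,y}$.
In the first case $u_i^*au_j$ commutes with $P_{y-1}$, and~\eqref{eq:E-local} applies.
In the second case $a$ lies in $P_1$ and commutes with $u_j$, so $E(u_i^*au_j)=E(u_i^*u_j)a\in(N_0\otimes F_1)a$.
This proves the claim.

Since $a=\sum_{i,j}u_iE(u_i^*au_j)E(u_j^*)$, and $E(u_j)\in N_0\otimes F_1$, we obtain
\begin{equation}\label{eq:Ny}
N_y=\sum_iu_i(N_0\otimes G_y),\qquad E(N_y)=N_0\otimes G_y.
\end{equation}
Thus $N_0\otimes G_y$ has finite index in $N_y$, and hence so does $N_0$.
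By Lemma~\ref{lem:index}(2), $N_y\subset N_{y'}$ has finite index for $3\le y\le y'$.
Taking adjoints in~\eqref{eq:Ny} shows that $G_6$ generates $N_6$ as a right $N_3$-module, and $G_6$ commutes with $N_0$.
A further coarse graining by $3$ now gives (T2) and (T3), while (T1) is clear.
The same choices work for the mirror chain.
\end{proof}

\section{Half-line categories}\label{sec:half}

\subsection{General setting}

Fix a tower $(M_x)_{x\in T}$.
For $x\le y$ in $T$, let $X_{x,y}$ be $M_y$ viewed as an $M_x$-$M_y$-correspondence.
It is dualizable, and
\[
X_{x,y}\otimes X_{y,z}=X_{x,z},\qquad X_{x,y}\otimes\bar X_{x,y}={}_{M_x}(M_y)_{M_x},\qquad \bar X_{x,y}\otimes X_{x,y}=M_y\otimes_{M_x}M_y.
\]
Its endomorphisms are the left multiplications by $C_{x,y}=M_x'\cap M_y$.
The inclusions of $C_{x,y}$ and $C_{y,z}$ into $C_{x,z}$ become $f\mapsto f\otimes1$ and $g\mapsto1\otimes g$.
By (T1) and~\eqref{eq:Haag},
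\begin{equation}\label{eq:sandwich}
A_{x,y}\subset C_{x,y}\subset D_{x,y}\subset A_{x-1,y+1}.
\end{equation}

Put $T^\circ=\{x\in T: x-1\in T\}$.
Let $\cM=(\cM_{x,y})_{x,y\in T^\circ}$ be the $2$-category of correspondences generated by the $X_{x,x+1}$ with $x\in T^\circ$, under duals, tensor products, finite sums, and summands.

\subsection{Generation by one step}

\begin{proposition}\label{prop:generation}
For $b\in T^\circ$, the tensor category $\cM_{b,b}$ is generated by $X_{b,b+1}\otimes\bar X_{b,b+1}$.
\end{proposition}

\begin{proof}
Let $\cT$ be the subcategory generated by this self-dual object.
Write $M=M_b$.
The \emph{$\cT$-part} of a dualizable $M$-correspondence is the sum of its simple summands that belong to $\cT$.
Morphisms intertwine the projections onto $\cT$-parts.

\emph{Step 1: $M_d\in\cT$ for $d\ge b$.}
Multiplication $M_{d+1}\otimes_MM_{d+1}\to M_{d+1}$ is a morphism, so the $\cT$-part of $M_{d+1}$ is a closed subalgebra.
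It contains $M_{b+1}\supset N_{b+1}$, and it contains $A_{b,d+1}$, whose elements are $M$-central.
By~\eqref{eq:cover} it contains $N_{d+1}$, and hence $M_d$.

\emph{Step 2: $M\otimes_{M_{a+1}}M\in\cT$ for $a\in T$ with $a<b$.}
Choose an expectation $M\to M_a$ with quasi-basis $(u_i)$.
Identify $\mathcal{B}=M\otimes_{M_a}M$ with $\End(M_{M_a})$, so that $e=1\otimes1$.
Let $\pi$ be the projection of $\mathcal{B}$ onto its $\cT$-part $\mathcal{B}_\cT$, and put
\[
\zeta=\pi(e),\qquad \Phi(m)=\zeta(m)\quad(m\in M).
\]
The involution of $\mathcal{B}$ takes a simple summand to a copy of its dual.
Hence $\pi$ preserves adjoints and $\zeta^*=\zeta$.
If $K\in\cT$ and $K'$ is simple and outside $\cT$, then $K\otimes K'$ has zero $\cT$-part by Frobenius reciprocity.
Hence $\pi$ is left $\mathcal{B}_\cT$-linear.
Finally $\zeta$ is $M_a$-central, so $\Phi$ is a bounded $M_a$-bimodule map.

For $c\in C_{a,d}$ with $d\ge b$, consider the morphism $f_c\colon\mathcal{B}\to M_d$ given by $m\otimes m'\mapsto mcm'$.
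By Step 1 it factors through $\pi$, so $f_c(\zeta)=c$.

Every $t\in\mathcal{B}$ satisfies $te=t(1)e$.
For $t=\zeta m\in\mathcal{B}_\cT$, applying $\pi$ gives $\zeta m\zeta=\Phi(m)\zeta$.
Replacing $m$ by $m^*$ and taking adjoints gives $\zeta m\zeta=\zeta\Phi(m^*)^*$.
Apply $f_c$ to both expressions:
\[
\Phi(m)c=c\,\Phi(m^*)^*.
\]
The case $c=1$ shows $\Phi(m^*)^*=\Phi(m)$.
The general case then shows that $\Phi(m)$ commutes with $P_a$.
If $m$ is local, $\Phi(m)$ also commutes with $N_w$ for some $w\le a$, so $\Phi(m)\in D_{w,a}\subset M_{a+1}$.
By density, $\Phi(M)\subset M_{a+1}$.

Now $\zeta=\sum_i\Phi(u_i)\otimes u_i^*$, and $\sum_i\Phi(u_i)u_i^*=f_1(\zeta)=1$.
The quotient map $\mathcal{B}\to M\otimes_{M_{a+1}}M$ therefore sends $\zeta$ to the generator $1\otimes1$.
So it maps $\mathcal{B}_\cT$ onto $M\otimes_{M_{a+1}}M$, which proves Step 2.

\emph{Step 3.}
For $x\in T^\circ$, let $W_x$ be $X_{b,x}$ if $x\ge b$, and $\bar X_{x,b}$ if $x\le b$.
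Take a word in the generators of $\cM$ and their duals that starts and ends at $b$.
Insert $\bar W_x\otimes W_x$, which contains the unit, between consecutive letters.
The result is a product of objects $W_x\otimes X_{x,x+1}\otimes\bar W_{x+1}$ and their duals.
Such an object is $M_{x+1}$ if $x\ge b$, and $M\otimes_{M_x}M$ if $x<b$.
It lies in $\cT$ by Steps 1 and 2.
\end{proof}

\subsection{Finiteness and strong generation}

For a finite set $S$ of classes of simple $1$-cells, put $\|S\|=\sum_{V\in S}d(V)^2$.

\begin{proposition}\label{prop:full}
The sets $\Irr\cM_{x,y}$ are finite, and $\mu=\|\Irr\cM_{x,y}\|$ does not depend on $x$ and $y$.
If $y-x\ge\mu$, then $K\preceq X_{x,y}$ for every $K\in\cM_{x,y}$.
\end{proposition}

\begin{proof}
Take $a<b$ as in (T3).
Lemma~\ref{lem:basis} gives $X_{a,b}\otimes K\preceq X_{a,b}$ for $K=X_{b,b+1}\otimes\bar X_{b,b+1}$.
By Proposition~\ref{prop:generation} the same holds for all $K\in\cM_{b,b}$.
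Then $K\preceq\bar X_{a,b}\otimes X_{a,b}\otimes K\preceq\bar X_{a,b}\otimes X_{a,b}$, so $\Irr\cM_{b,b}$ is finite.
Every simple object of $\cM_{x,y}$ occurs in $\bar W_x\otimes K\otimes W_y$ for a simple $K\in\cM_{b,b}$, with $W_x$ as in Step 3 above.
So all the sets are finite.

For $S\subset\Irr\cM_{x,y}$ and $Y\in\cM_{y,z}$, let $SY$ be the set of simple summands of the objects $V\otimes Y$ with $V\in S$.
Decompose $W\otimes\bar Y$ in the sum $\sum_{W\in SY}d(W)d(W\otimes\bar Y)=d(Y)\|SY\|$.
The summands $V\in S$ contribute $\sum_{V\in S}d(V)d(V\otimes Y)=d(Y)\|S\|$.
Hence
\begin{equation}\label{eq:growth}
d(Y)\bigl(\|SY\|-\|S\|\bigr)=\sum_{V\notin S}\ \sum_{W\in SY}d(V)\,d(W)\dim\Hom(W,V\otimes Y).
\end{equation}
If $S=\Irr\cM_{x,y}$ and $Y\neq0$, then $SY=\Irr\cM_{x,z}$ and the right side is empty.
Together with duality, this shows that $\mu$ is constant.

Let $Y$ be simple.
A nonzero term on the right of~\eqref{eq:growth} has $Y\preceq\bar V\otimes W$, so it is at least $d(Y)$.
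Thus either $\|SY\|\ge\|S\|+1$, or else $\|SY\|=\|S\|$ and $SY\bar Y=S$.

Now let $X=X_{y,y+1}$ and suppose that $\|SX\|<\|S\|+1$.
The second alternative holds for each simple summand $Y$ of $X$.
The sets $SY\subset SX$ must also coincide, because each simple object contributes at least $1$ to $\|SX\|$.
So $SX\bar X=S$, and by Proposition~\ref{prop:generation} the set $S$ is stable under $\cM_{y,y}$.
If $S$ is nonempty it is then all of $\Irr\cM_{x,y}$, since $V'\preceq V\otimes(\bar V\otimes V')$.

Apply this to the set $S_y$ of simple summands of $X_{x,y}$.
We have $\|S_x\|=1$ and $S_{y+1}=S_yX_{y,y+1}$.
So $\|S_y\|$ increases by at least $1$ at each step until $S_y=\Irr\cM_{x,y}$, and this equality then persists.
Since $\|S_y\|\le\mu$, it holds for $y-x\ge\mu$.
\end{proof}

\subsection{Extension to the whole line}

For $x\in T$, let $Q_x$ be the closure of $\bigcup_zC_{x,z}$.
By~\eqref{eq:sandwich} we have $P_x\subset Q_x\subset P_{x-1}\cap N_x'$.

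\begin{lemma}\label{lem:opposite}
For $y\in T^\circ$, the algebra $Q_y$ is simple and $Q_y\subset Q_{y-1}$ has finite index.
\end{lemma}

\begin{proof}
Fix an integer $r\ge\mu$.
A nonzero closed ideal of $Q_y$ contains a nonzero projection $p\in C_{y,z}$ for some $z$.
Let $K\subset X_{y,z}$ be its range.
Any $K'\in\cM_{y,z+r}$ satisfies $K'\preceq K\otimes(\bar K\otimes K')\preceq K\otimes X_{z,z+r}$ by Proposition~\ref{prop:full}.
So $p$ is full in $C_{y,z+r}$, and the ideal is $Q_y$.

Put $V=X_{y-1,y}$ and $W=X_{y,z}$.
Let $R\colon1\to\bar V\otimes V$ be an isometry which is part of a solution of the conjugate equations.
By Frobenius reciprocity,
\[
f\mapsto\hat f=(1\otimes f)(R\otimes1)
\]
is a right $\End(W)$-linear bijection $\End(V\otimes W)\to\Hom(W,\bar V\otimes V\otimes W)$.
The partial traces $\varepsilon(f)=(R^*\otimes1)\hat f$ are compatible as $z$ grows.
They define an expectation $\varepsilon\colon Q_{y-1}\to Q_y$ with $\varepsilon(f^*g)=\hat f^*\hat g$.

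Let $U$ be the $\cM_{y,y}$-part of $\bar V\otimes V$.
Since $W\otimes\bar W\in\cM_{y,y}$, every $\hat f$ has range in $U\otimes W$.
For $z=y+r$ we have $U\otimes W\preceq W$, so there are finitely many $f_j$ with $\sum_j\hat f_j\hat f_j^*=1_{U\otimes W}$.
This identity persists for larger $z$.
It says that $g=\sum_jf_j\varepsilon(f_j^*g)$ for all $g\in C_{y-1,z}$, so $(f_j)$ is a quasi-basis.
\end{proof}

\begin{theorem}\label{thm:tower}
Suppose that $A_\bullet$ is rational.
After coarse graining, the algebras
\[
M_x=N_x\quad(x\ge0),\qquad M_x=\overline{\textstyle\bigcup_{w\le x}D_{w,x}}\quad(x<0)
\]
form a tower over $\bZ$.
The mirror chain also has a tower over $\bZ$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:half-tower} covers $x\ge0$.
For $x\le0$, let $\hat N_x$ be the closure of $\bigcup_w(P_x'\cap P_w)$.
We have $P_x'\cap P_w\subset D_{w,x}\subset P_x'\cap P_{w-1}$, so $\hat N_x=M_x$ for $x<0$.
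Apply Lemma~\ref{lem:opposite} to the tower of Proposition~\ref{prop:half-tower} for the mirror chain.
It says that for $x<0$ the algebra $\hat N_x$ is simple and has finite index in $\hat N_{x+1}$.

It remains to treat $M_{-1}\subset N_0$.
The algebra $\hat N_0$ contains $N_0$ and commutes with $P_0$.
Hence $E(\hat N_0)=P_0'\cap B_0=N_0$, by Condition~\ref{cond:centers}.
So $N_0$ is the image of $\hat N_0$ under a right $M_{-1}$-module map, and is finitely generated over $M_{-1}$.
Lemma~\ref{lem:index}(1) applies to the restriction of the expectation $\hat N_0\to M_{-1}$.
The last assertion follows by symmetry.
\end{proof}

\section{Comparison with the Drinfeld center}\label{sec:center}

In this section we assume that both $A_\bullet$ and its mirror chain have a tower over $\bZ$.
We use the notation of Section~\ref{sec:half} for the tower of $A_\bullet$, and fix an integer $r$ at least as large as the constants $\mu$ of both towers.

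For $K\in\cM_{z,z}$ we have $X_{z-r,z}\otimes K\preceq X_{z-r,z}$ by Proposition~\ref{prop:full}.
That is,
\begin{equation}\label{eq:central-basis}
\text{every $K\in\cM_{z,z}$ has a basis of $M_{z-r}$-central vectors.}
\end{equation}
In particular,
\begin{equation}\label{eq:local-basis}
\text{for $w\le z$, the right $M_w$-module $M_z$ has a basis in $C_{w-r,z}\subset P_{w-r-1}$.}
\end{equation}

\subsection{Automatic transportability}

\begin{proposition}\label{prop:transport}
Let $H$ be a correspondence over $A$ with a basis $(\xi_i)$ localized in $[x,y)$.
For $z\ge y+r+2$, the space $H_z=\sum_i\xi_iM_z$ is an object of $\cM_{z,z}$.
Moreover, $H$ has a basis localized in any interval with $r$ sites.
\end{proposition}

\begin{proof}
Consider the $*$-homomorphism $\rho(a)=[\ip{\xi_i}{a\xi_k}]_{i,k}$.
If $a\in M_{z-1}$ is local, the entries of $\rho(a)$ lie in $D_{w,z-1}\subset M_z$ for some $w$.
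By density this holds for all $a\in M_{z-1}$.
If $a\in C_{z-1-r,z}$, then $a$ commutes with the $\xi_i$, so $\rho(a)=\rho(1)a$.
By~\eqref{eq:local-basis}, $\rho(M_z)$ has entries in $M_z$.
Thus $H_z$ is an $M_z$-correspondence.

Its basis $(\xi_i)$ is $M_{x-1}$-central.
With $X=X_{x-1,z}$ we get $H_z\preceq\bar X\otimes X\otimes H_z\preceq\bar X\otimes X$, so $H_z\in\cM_{z,z}$.
By~\eqref{eq:central-basis}, $H_z$ has a basis of $M_{z-r}$-central vectors.
All vectors of $H_z$ commute with $P_z$, so this is a basis of $H$ localized in $[z-r,z)$.

The same argument for the mirror chain gives bases localized in $[w,w+r)$ for all $w\le x-r-2$.
Moving first far to the left and then to the right, we reach every interval with $r$ sites.
\end{proof}

\subsection{Fully faithful embedding into the center}

Fix a cut $z$ and put $w=z-r$.
Call a vector \emph{distant} if it is localized in some $[x,y)$ with $y\le w-r-2$.
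Every $H\in\Loc(A_\bullet)$ has a distant basis, and we define $H_z$ by such a basis.
Inner products of distant vectors lie in $M_w$, so $H_z$ contains all distant vectors and does not depend on the basis.
Morphisms preserve distant vectors, and a product of distant bases is a distant basis.
Hence $H\mapsto H_z$ is a unitary tensor functor $\Loc(A_\bullet)\to\cM_{z,z}$.
Also $H=H_z\otimes_{M_z}A$ as right Hilbert modules.

The following extends the half-braiding of~\cite[Section 5.1]{HJJY} to all of $\cM_{z,z}$.

\begin{proposition}\label{prop:half-braiding}
There is a unitary half-braiding $c_K\colon H_z\otimes K\to K\otimes H_z$, for $K\in\cM_{z,z}$, characterized by
\begin{equation}\label{eq:swap}
c_K(\xi\otimes\eta)=\eta\otimes\xi\qquad(\text{$\xi$ distant, $\eta$ $M_w$-central}).
\end{equation}
It defines a braided tensor functor $\tilde F_z\colon\Loc(A_\bullet)\to\cZ(\cM_{z,z})$.
\end{proposition}

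\begin{proof}
Choose a distant basis $(\xi_i)$ of $H$ and an $M_w$-central basis $(\eta_j)$ of $K$.
Write $\rho(a)_{ik}=\ip{\xi_i}{a\xi_k}$ and $\sigma(a)_{jl}=\ip{\eta_j}{a\eta_l}$.
The matrices of $a\in M_z$ in the bases $(\xi_i\otimes\eta_j)$ and $(\eta_j\otimes\xi_i)$ have entries
\[
\ip{\eta_j}{\rho(a)_{ik}\eta_l}\qquad\text{and}\qquad\ip{\xi_i}{\sigma(a)_{jl}\xi_k}.
\]
The elements of $M_w$ commute with the $\eta_j$, and those of $C_{w-r,z}$ commute with the $\xi_i$.
If $a\in M_w$, then $\rho(a)_{ik}\in M_w$ and $\sigma(1)_{jl}\in C_{w,z}$, and both entries equal $\sigma(1)_{jl}\rho(a)_{ik}$.
If $a\in C_{w-r,z}$, then $\sigma(a)_{jl}\in C_{w-r,z}$ and $\rho(1)_{ik}\in M_{w-r}$, and both entries equal $\sigma(a)_{jl}\rho(1)_{ik}$.
These two subalgebras generate $M_z$ by~\eqref{eq:local-basis}.
So $\xi_i\otimes\eta_j\mapsto\eta_j\otimes\xi_i$ extends to a unitary bimodule map $c_K$.

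A distant vector has coefficients in $M_w$ with respect to $(\xi_i)$, and an $M_w$-central vector has coefficients in $C_{w,z}$ with respect to $(\eta_j)$.
Expanding them gives~\eqref{eq:swap}.
Both kinds of vectors are preserved by morphisms and tensor products.
So~\eqref{eq:swap} shows that $c_K$ is natural and multiplicative in $K$ and in $H$.
For $K=H'_z$, formula~\eqref{eq:swap} is the formula for the DHR braiding.
\end{proof}

For $z=0$ and $M_0=N_0$ we have $H_0=H_-$, and $\tilde F_0$ restricts to the canonical functor of~\cite{HJJY}.

\begin{proposition}\label{prop:ff}
The functor $\tilde F_z$ is fully faithful.
\end{proposition}

\begin{proof}
It is faithful because $H_z$ generates $H$.
Let $y\ge z$, and let $m\colon H_z\otimes_{M_z}M_y\to H$ be the multiplication map.
We claim that
\begin{equation}\label{eq:left-action}
a\xi=m\bigl(c_{M_y}^{-1}(a\otimes\xi)\bigr)\qquad(a\in M_y,\ \xi\in H_z).
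\end{equation}
Both sides are right $M_z$-module maps on $M_y\otimes_{M_z}H_z$.
By~\eqref{eq:local-basis}, $M_y$ has a basis $(v_j)$ in $C_{w,y}$, and it commutes with a distant basis $(\xi_i)$.
So both sides send $v_j\otimes\xi_i$ to $\xi_iv_j$, which proves the claim.

A morphism $f\colon H_z\to H'_z$ in the center extends to the right $A$-module map $f\otimes1\colon H\to H'$.
By~\eqref{eq:left-action} it commutes with the left action of every $M_y$, and hence of $A$.
\end{proof}

\subsection{Essential surjectivity}

We use the following facts about unitary fusion categories; see~\cite{Mug} and~\cite[Chapter 8]{EGNO}.
The unitary center agrees with the ordinary center and is modular, of global dimension $(\dim\cC)^2$.
Morita equivalent categories have equivalent centers.
Every object of $\cC$ is a summand of an object underlying an object of $\cZ(\cC)$.

\begin{theorem}\label{thm:center}
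Suppose that there is a cut $z$ with $D_{x,z}\subset M_z$ for all $x\le z$.
Then $\tilde F_y$ is an equivalence for every $y$, and $\Loc(A_\bullet)=\DHR(A_\bullet)$.
\end{theorem}

\begin{proof}
Let $(Z,c)\in\cZ(\cM_{z,z})$, and consider the Hilbert $A$-module $H=Z\otimes_{M_z}A$.
In what follows, tensor products are over $M_z$.
For $y\ge z$ and $a\in M_y$, let
\[
\lambda(a)=c_{M_y}^{-1}(a\otimes1)c_{M_y}\quad\text{on }Z\otimes M_y.
\]
This is a $*$-representation for the $M_z$-valued inner product, and it extends the left action of $M_z$.
Naturality of $c$ for the product $m_y\colon M_y\otimes M_y\to M_y$ gives
\[
c_{M_y}(1\otimes m_y)=(m_y\otimes1)(1\otimes c_{M_y})(c_{M_y}\otimes1).
\]
It follows that $\lambda(a)(\zeta\otimes b)=c_{M_y}^{-1}(a\otimes\zeta)\,b$ for $\zeta\in Z$ and $b\in M_y$.
So $\lambda(a)$ is right $M_y$-linear.
Since the expectation $M_y\to M_z$ is faithful, $\lambda$ is then a $*$-representation for the $M_y$-valued inner product as well.
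Naturality for the inclusions $M_y\subset M_{y+1}$ makes these representations compatible.
They extend to a left action of $A$ on $H$.

An element $a\in A_{z,y}$ is $M_z$-central, so it defines a morphism $M_z\to M_y$.
Naturality gives $c_{M_y}(\zeta\otimes a)=a\otimes\zeta$.
Hence every vector $\zeta\otimes1$ commutes with $P_z$.
By~\eqref{eq:central-basis}, $Z$ has a basis $(\zeta_j)$ for which $(\zeta_j\otimes1)$ is localized in $[z-r,z)$.
Thus $H\in\Loc(A_\bullet)$.

The inner products between $(\zeta_j\otimes1)$ and a distant basis lie in some $D_{x,z}\subset M_z$.
Therefore $H_z=Z$.
Comparing the formula for $\lambda$ with~\eqref{eq:left-action}, we see that the half-braiding of $H_z$ agrees with $c$ on each $M_y$.
For $y=z+r$, Proposition~\ref{prop:full} shows that any $K\in\cM_{z,z}$ satisfies
\[
K\preceq K\otimes X_{z,y}\otimes\bar X_{z,y}\preceq X_{z,y}\otimes\bar X_{z,y}=M_y.
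\]
So the two half-braidings agree everywhere, and $\tilde F_z$ is an equivalence.

The categories $\cM_{y,y}$ are Morita equivalent, so their centers have the same finite number of simple objects.
By Proposition~\ref{prop:ff}, every $\tilde F_y$ is therefore an equivalence.
In particular all objects of $\Loc(A_\bullet)$ are dualizable, and they are DHR bimodules by Proposition~\ref{prop:transport}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We use the towers of Theorem~\ref{thm:tower}.
The hypothesis of Theorem~\ref{thm:center} holds for $z=-1$.

\emph{(1)} The functor $\tilde F_0\colon\DHR(A_\bullet)\to\cZ(\cM_{0,0})$ is an equivalence.
So every object of $\cM_{0,0}$ is a summand of some $H_-$, which means $\cC_-=\cM_{0,0}$.

\emph{(2)} The first assertion is the equality $\Loc(A_\bullet)=\DHR(A_\bullet)$.
If $(u_i)$ is the quasi-basis in $D_{-1,1}$ from Proposition~\ref{prop:half-tower}, then $(u_i\otimes1)$ is a basis of $B_1$ localized in $[-1,1)$.

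\emph{(3)} Take $X_n=X_{n,n+1}$, and use~\eqref{eq:sandwich} and Proposition~\ref{prop:full}.
The algebra $A$ is simple because it is the closure of the union of the simple algebras $Q_x$ from Lemma~\ref{lem:opposite}.

\emph{(4)} Now $D_{x,y}=A_{x,y}$ for $x<y$, so $M_x=N_x$ and $C_{x,y}=A_{x,y}$.

Let $K$ be a simple summand of the $N_0$-bimodule $N_y$, where $y>0$.
By (1) it is the image of a morphism $f\colon H_-\to N_y$ for some DHR bimodule $H$.
The map $\xi\otimes a\mapsto f(\xi)a$ from $H=H_-\otimes_{N_0}A$ to $A$ is $N_0$-$A$-linear.
So it has the form $\ip{\eta}{\cdot}$ for an $N_0$-central vector $\eta$.
Explicitly, $\eta=\sum_i\xi_if(\xi_i)^*$ for a distant basis $(\xi_i)$, so $\eta$ commutes with $P_y$.
Its coefficients in a basis localized far to the right lie in some $D_{0,y'}\subset P_0$.
Hence $\eta\in H_+$ and $K\subset\ip{H_+}{H_-}$.
This proves charge-transporter generation.

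We compute $d(B_1)$ in two ways.
First, $B_0'\cap A\subset D_{-1,0}\cap D_{0,1}\subset N_0\cap P_0=\bC$.
So $Y={}_{B_0}A_A$ is simple, and the solution of the conjugate equations given by $E$ shows $d(Y)^2=\Ind E$.
As $B_1=\bar Y\otimes Y$, we get $d(B_1)=\Ind E$.

Second, take $y$ large.
By~\eqref{eq:E-local} we have $E(N_y)=N_0\otimes A_{0,y}$, so
\[
(B_1)_y=N_y\otimes_{N_0\otimes A_{0,y}}N_y.
\]
The simple summands of $A_{0,y}=\End(X_{0,y})$ are labeled by $V\in\Irr\cM_{0,y}$.
Choosing a minimal projection $p_V$ in each, we obtain
\[
(B_1)_y\cong\bigoplus_VN_yp_V\otimes_{N_0}p_VN_y\cong\bigoplus_V\bar V\otimes V.
\]
This has dimension $\mu=\dim\cC_-$.
Tensor functors between unitary fusion categories preserve dimensions, so $\Ind E=\dim\cC_-$.
Hence $\dim\DHR(A_\bullet)=(\Ind E)^2$.\qed

\begin{remark}
Under weak duality, charge-transporter generation can fail for a rational chain.
Let $A_I$ be the tensor product of copies of $\Mat_2(\bC)$ over the edges $\{n,n+1\}\subset I$.
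This chain is regular and rational.
Each $N_y$ is a multiple of the trivial $N_0$-bimodule, so all DHR bimodules are multiples of $A$.
Their charge transporters generate only $B_0\neq A$.
\end{remark}

The same argument gives a criterion that involves only one side of the chain.

\begin{corollary}\label{cor:local-index}
Let $A_\bullet$ be regular, and suppose that $N_x\subset N_{x+1}$ has finite index for all $x$.
Then $\DHR(A_\bullet)$ is the Drinfeld center of a unitary fusion category.
\end{corollary}

\begin{proof}
The $N_x$ form a tower over $\bZ$.
By Lemma~\ref{lem:opposite}, the algebras $Q_x=\overline{\bigcup_zD_{x,z}}$ give a tower for the mirror chain, and it satisfies the hypothesis of Theorem~\ref{thm:center}.
Passing to the mirror chain reverses the braiding, and the reverse of $\cZ(\cC)$ is the center of the monoidal opposite of $\cC$.
\end{proof}

Izumi~\cite{Izu} proved that an expectation $\phi$ on a simple unital C$^*$-algebra has a quasi-basis as soon as $\phi-\lambda\,\id$ is positive for some $\lambda>0$.
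When the $N_x$ are simple, this inequality is therefore all that Corollary~\ref{cor:local-index} requires.

\section{Beyond the rational case}\label{sec:beyond}

\subsection{Chains from a self-dual object}

Let $\cC$ be a strict rigid C$^*$-tensor category with simple unit, possibly with infinitely many simple objects.
Let $X$ be a self-dual object with an isometry $v\colon1\to X$, and suppose that every object of $\cC$ embeds in some tensor power of $X$.
Write $X^I=X^{\otimes|I|}$, and consider the chain $A_I=\End(X^I)$.
The next proposition is a form of the Longo--Roberts argument~\cite{LRo}; compare~\cite[Section 6]{HJJY}.

\begin{proposition}\label{prop:LR}
We have $D_{x,y}=A_{x,y}$ for all $x\le y$.
Hence the chain satisfies algebraic Haag duality and Condition~\ref{cond:centers}.
\end{proposition}

\begin{proof}
The normalized categorical traces define a trace on $A$.
It is faithful, since its kernel is an ideal meeting no $A_I$.
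The partial traces define trace preserving, and hence faithful, expectations $E_y\colon A\to N_y$.

Let $a$ commute with $P_y$, and take a local $b\in N_n$ with $n>y$ and $\|a-b\|<\epsilon$.
Since $X$ is self-dual, $A_{y,2n-y}$ contains the Jones projection $e$ which pairs the two halves of the interval.
It satisfies $ebe=E_y(b)e$.
As $a$ commutes with $e$, the element $b'=b-E_y(b)$ satisfies $\|b'e\|=\|(1-e)(b-a)e\|<\epsilon$.
Thus $\|E_y(b'^*b')\|=\|eb'^*b'e\|<\epsilon^2$.
Letting $\epsilon\to0$ and using faithfulness gives $a=E_y(a)$.

So $P_y'\cap A=N_y$, and symmetrically $N_x'\cap A=P_x$.
Therefore $D_{x,y}=N_y\cap P_x=E_y(P_x)=A_{x,y}$.
The centers of $N_x$ and $P_x$ lie in $D_{x,x}=\bC$.
\end{proof}

Call an object $(Z,c)$ of the unitary center \emph{bounded} if $X^{\otimes r}\otimes Z\preceq X^{\otimes r}$ for some $r\ge0$.
Following~\cite{Jon}, put
\[
F_J(Z)=\Hom(X^J,X^J\otimes Z),\qquad F(Z)=\varinjlim_JF_J(Z).
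\]
The connecting maps are $\xi\mapsto1_X\otimes\xi$ on the left and $\xi\mapsto(1\otimes c_X)(\xi\otimes1_X)$ on the right.
The actions are given by composition, and the inner product is $\xi^*\eta$.

\begin{proposition}\label{prop:bounded}
On bounded objects, $F$ is a braided tensor functor, and $F(Z)$ has a basis localized in every sufficiently long interval.
Conversely, a correspondence with a basis localized in an interval with $r\ge0$ sites is isomorphic to $F(Z)$ for some $Z$ with $X^{\otimes r}\otimes Z\preceq X^{\otimes r}$.
\end{proposition}

\begin{proof}
Vectors of $F_J(Z)$ are localized in $J$, by naturality of $c$.
If $Z$ is bounded and $J$ is long, there are $\xi_i\in F_J(Z)$ with $\sum_i\xi_i\xi_i^*=1$, and they form a basis of $F(Z)$.
The map $\xi\otimes\eta\mapsto(\xi\otimes1_{Z'})\eta$ from $F(Z)\otimes_AF(Z')$ to $F(Z\otimes Z')$ is isometric and sends a product of bases to a basis.
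This gives the tensor structure.

Let $I<J$ be adjacent intervals, $\xi\in F_I(Z)$, and $\eta\in F_J(Z')$.
Let $h\colon X^I\otimes X^J\to X^I\otimes Z\otimes X^J\otimes Z'$ be the tensor product of these two morphisms.
The vectors $\xi\otimes\eta$ and $\eta\otimes\xi$ correspond to $(1\otimes c_{X^J}\otimes1)h$ and $(1\otimes c_{X^J\otimes Z'})h$.
They differ by $c_{Z'}$, so $F$ is braided.

For the converse, let $H$ have a basis $\xi_1,\dots,\xi_k$ localized in an interval $I$ with $r$ sites.
Put $W=X^I$ and $\rho(a)=[\ip{\xi_i}{a\xi_j}]$, and omit tensor signs between objects.
By Proposition~\ref{prop:LR}, $\rho(A_J)\subset\Mat_k(A_J)$ for $J\supset I$.
Let $Y\subset W^{\oplus k}$ be the range of $\rho(1)$.
For tensor powers $U$ and $V$ of $X$, we obtain unital $*$-homomorphisms $\rho\colon\End(UWV)\to\End(UYV)$.

We extend these to maps
\[
\rho\colon\Hom(UWV,U'WV')\to\Hom(UYV,U'YV')
\]
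for arbitrary objects, by embedding $U$ and $U'$ isometrically in one power of $X$, and $V$ and $V'$ in another.
The result does not depend on the embeddings.
Indeed, embeddings in different powers can be moved to the same power using $v$, and they then differ by an element of $A_{I^c}$, over which $\rho$ is bimodular.
The extension preserves composition and adjoints, and
\begin{equation}\label{eq:rho}
\rho(a\otimes1_W\otimes b)=a\otimes1_Y\otimes b,\qquad\rho(1_T\otimes f\otimes1_{T'})=1_T\otimes\rho(f)\otimes1_{T'}
\end{equation}
for all morphisms $a,b$ and objects $T,T'$.

Let $u=v^{\otimes r}\colon1\to W$, and let $j\colon Z\to Y$ be an isometry onto the range of $\rho(uu^*)$.
For two pairs $(U,V)$ and $(U',V')$ and a morphism $f\colon UV\to U'V'$, define $\sigma(f)\colon UZV\to U'ZV'$ by
\[
\sigma(f)=(1\otimes j\otimes1)^*\,\rho\bigl((1\otimes u\otimes1)f(1\otimes u\otimes1)^*\bigr)\,(1\otimes j\otimes1).
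\]
Then $\sigma$ preserves composition and adjoints, and satisfies~\eqref{eq:rho} with $1$ and $Z$ in place of $W$ and $Y$.
Let $c_T\colon ZT\to TZ$ be the image under $\sigma$ of $1_T$, viewed as a morphism from the pair $(1,T)$ to the pair $(T,1)$.
It is unitary, and it is natural by the first identity in~\eqref{eq:rho}.
Factoring $(1,TT')\to(T,T')\to(TT',1)$ and using the second identity shows that $c$ is a half-braiding.
Factoring through the pair $(UV,1)$ shows that, for an endomorphism $f$ of the pair $(U,V)$,
\begin{equation}\label{eq:sigma}
\sigma(f)=(1_U\otimes c_V)^*(f\otimes1_Z)(1_U\otimes c_V).
\end{equation}

Finally, view $t=1_W\otimes u^*$ as an element of $\Hom(UWV,U'WV')$ with $U=W$ and $U'=V=V'=1$.
We have $t^*t=1_W\otimes uu^*$ and $tt^*=1_W$.
So $\theta=\rho(t)(1_W\otimes j)\colon WZ\to Y$ is unitary, and $WZ\preceq W$.
For $f\in\End(UWV)$, conjugating $f$ by $1_U\otimes t\otimes1_V$ and applying $\rho$ gives
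\[
(1\otimes\theta\otimes1)^*\rho(f)(1\otimes\theta\otimes1)=\sigma(f),
\]
where $f$ on the right is an endomorphism of the pair $(UW,V)$.
The $k$ components of $\theta^*\colon W^{\oplus k}\to WZ$ form a basis of $F(Z)$.
By~\eqref{eq:sigma}, the matrix of $f$ in this basis is $\rho(f)$.
Hence $H\cong F(Z)$.
\end{proof}

\subsection{A twisted central extension}

Rattaggi~\cite[Theorem 3.5]{Rat}, refining the work of Burger and Mozes~\cite{BM}, constructed a torsion-free group acting simply transitively on the vertices of the product of the regular trees of degrees $12$ and $8$.
It preserves the two factors, and its index $4$ subgroup $\Gamma$ that preserves the bipartition of each tree is simple.

The group $\Gamma$ acts freely on this contractible square complex.
The quotient has $4$ vertices, $40$ edges, and $96$ squares.
So $H^n(\Gamma;\bZ/3)=0$ for $n\ge3$.
Since $H^1(\Gamma;\bZ/3)=0$, the Euler characteristic gives $\dim H^2(\Gamma;\bZ/3)=59$.
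Choose a normalized $2$-cocycle $\kappa$ with nonzero class, and let $G=\bZ/3\times\Gamma$ be the central extension with product
\[
(a,\gamma)(b,\delta)=(a+b+\kappa(\gamma,\delta),\gamma\delta).
\]

\begin{lemma}\label{lem:no-reps}
Every finite-dimensional representation of $G$ is trivial.
\end{lemma}

\begin{proof}
A normal subgroup of finite index in $G$ maps onto the infinite simple group $\Gamma$.
If it were proper, it would meet $\bZ/3$ trivially and split the extension.
So $G$ has no nontrivial finite quotient.
It is finitely generated, and finitely generated linear groups are residually finite by Mal'cev's theorem.
\end{proof}

We twist the category of $G$-graded spaces in the manner of zesting~\cite{DGPRZ}.
Let $\alpha\colon G\to\bZ/3$ be the first coordinate.
Pulling cochains on $\Gamma$ back to $G$, we have $d\alpha=-\kappa$.
Since $H^4(\Gamma;\bZ/3)=0$, there is a normalized $3$-cochain $\nu$ on $\Gamma$ with $d\nu=\kappa\cup\kappa$.
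Then $\kappa\cup\alpha+\nu$ is a cocycle on $G$.
With $q=e^{2\pi i/3}$, put
\[
\omega(g,h,k)=q^{\kappa(g,h)\alpha(k)+\nu(g,h,k)}.
\]
Let $\cC$ be a strictification of the category of finite-dimensional $G$-graded Hilbert spaces with associator $\omega$.

A half-braiding on the simple object of central degree $z$ is a family of scalars with
\[
\chi(gh)=\chi(g)\chi(h)\,\frac{\omega(z,g,h)\,\omega(g,h,z)}{\omega(g,z,h)}.
\]
(With the opposite convention for associators, replace $\omega$ by $\bar\omega$.)
For $z=(a,1)$ the fraction equals $q^{a\kappa(g,h)}$, so $\chi(g)=q^{a\alpha(g)}$ is a solution.
This gives invertible objects $Z_a\in\cZ(\cC)$ for $a\in\bZ/3$.
The braiding of $Z_a$ with $Z_b$ is the scalar $q^{ab}$.

\begin{lemma}\label{lem:three}
An object of $\cZ(\cC)$ supported in $\bZ/3\subset G$ is a direct sum of copies of $Z_0$, $Z_1$, and $Z_2$.
\end{lemma}

\begin{proof}
The half-braiding preserves each homogeneous component.
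Tensoring the component of degree $a$ with the inverse of $Z_a$ gives an object of the center supported at the identity.
This is a finite-dimensional unitary representation of $G$, so it is trivial by Lemma~\ref{lem:no-reps}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:chiral}}

Choose base vertices $o_1$ and $o_2$ in the two trees.
Call a vertex \emph{even} if its distance from the base vertex is even.
Then $\Gamma$ acts simply transitively on the pairs of even vertices.
Let $S\subset G$ be the set of elements whose image in $\Gamma$ moves both $o_1$ and $o_2$ by at most $2$.
It is a finite symmetric generating set, contains $1$, and is a union of cosets of $\bZ/3$.
So $X=\bigoplus_{s\in S}s$ satisfies the assumptions of Propositions~\ref{prop:LR} and~\ref{prop:bounded}.
The chain $A_I=\End(X^I)$ is translation invariant, has algebraic Haag duality, and satisfies Condition~\ref{cond:centers}.

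\emph{Covering property.}
We show that $\End(X^{\otimes n})$ is generated by the algebras of pairs of adjacent sites, for $n\ge2$.
It is a direct sum of matrix algebras.
The rows of one summand are labeled by the sequences $1=g_0,g_1,\dots,g_n$ with $g_{i-1}^{-1}g_i\in S$ and a fixed last term.
The two-site algebras generate the diagonal, and also the matrix unit of any two sequences that differ in one term.
So it suffices to connect any two sequences with the same last term by changing one term at a time.

The $\bZ/3$-coordinates of $g_1,\dots,g_{n-1}$ can be changed freely, and the conditions on the two trees are independent.
We may therefore consider a sequence $o=v_0,\dots,v_n$ of even vertices in one tree, with consecutive distances at most $2$.
Root the tree at $o$ and let $h_i$ be the distance from $o$ to $v_i$.
Suppose that $0<i<n$, $h_i>0$, and $h_i\ge h_{i\pm1}$.
Then both $v_{i-1}$ and $v_{i+1}$ are adjacent to the parent of $v_i$.
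So we may replace $v_i$ by its grandparent, which lowers $\sum_ih_i$.
When no such replacement is possible, the sequence stays at $o$ for a while and then moves away from it at every step.
It then follows the geodesic to $v_n$, and is determined by $v_n$.
This proves Condition~\ref{cond:cover} with $L=1$.

\emph{The DHR category.}
If $Z$ is bounded and $g$ lies in its support, then $S^rg\subset S^r$ for some $r$.
Since $S^r$ is finite, $g$ has finite order.
As $\Gamma$ is torsion-free, $g\in\bZ/3$.
Conversely, objects supported in $\bZ/3$ are bounded with $r=1$.
By Lemma~\ref{lem:three} and Proposition~\ref{prop:bounded}, the DHR bimodules are exactly the direct sums of the $F(Z_a)$.

These three bimodules are invertible, and hence simple because $A$ has trivial center.
The monodromy of $F(Z_a)$ with $F(Z_b)$ is $q^{2ab}$.
So they are pairwise nonisomorphic and the braiding is nondegenerate, with quadratic form $q^{a^2}$.
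The global dimension is $3$.
A fusion category with this center would have Frobenius--Perron dimension $\sqrt3$, whereas a nontrivial fusion category has dimension at least $2$.\qed

\begin{remark}
The covering property cannot be omitted from Theorem~\ref{thm:main} either.
Take the untwisted $\bZ/2$-graded Hilbert spaces with $X=1\oplus g$, and insert runs of trivial sites of unbounded length into the resulting chain.
The new chain is rational with index $2$, and satisfies algebraic Haag duality and Condition~\ref{cond:centers}.
A DHR bimodule has a basis localized inside a run.
By Proposition~\ref{prop:bounded} with $r=0$, the DHR bimodules are the $F(Z)$ with $Z$ supported at the identity.
They form the symmetric category $\mathrm{Rep}(\bZ/2)$, which is not modular.
\end{remark}

\begin{remark}
In the chain of Theorem~\ref{thm:chiral}, the projection onto the letter $1\in S$ at one site generates a proper ideal.
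Indeed, it vanishes in the summands of $\End(X^{\otimes n})$ labeled by elements of word length $n$.
We leave open whether a regular chain with simple quasi-local algebra can have a modular DHR category that is not a Drinfeld center.
By Corollary~\ref{cor:local-index}, some inclusion $N_x\subset N_{x+1}$ of such a chain would have to fail to be of finite index.
We also do not know whether every unitary modular category is the DHR category of a regular chain.
\end{remark}

\end{document}
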